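\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}

\title{Buyer-Optimal Learning Without a Common Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer chooses what to learn about her value before a seller sets a price. The seller understands her experiment but need not share her prior. I show that, with no restriction on the seller's prior, the buyer can guarantee half of her optimal common-prior surplus, and that one half is tight. I solve for the optimal experiment for every value distribution and cost: the buyer sees her value on a distorted scale, censored at an independent random cap. For an arbitrary set of seller priors, it is without loss to make one price optimal under all of them, with trade whenever the buyer's expected value covers cost. The one-half guarantee extends to exchangeable goods sold through any mechanism.
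\end{abstract}

\section{Introduction}

This paper asks how much of a buyer's gain from designing her own information depends on the seller sharing her prior. \citet{RS} show that a buyer can obtain a low price by choosing an experiment that generates equal-revenue demand. Their seller is exactly indifferent among a range of prices, so a slightly more optimistic seller charges more. \citet{Libgober} shows how to protect against this when the seller's belief about the signal distribution is within Kullback--Leibler divergence $\eta$ of the buyer's. The protection is expensive. With values in $[0,1]$ and no production cost, the buyer's guarantee is at most $e^{-\eta}$. This suggests that strategic learning is valuable only when the two sides nearly agree.

For the classical form of disagreement, the opposite is true. Suppose that both sides know how the experiment works but hold different priors over the value. The buyer knows only that the seller's prior lies in some set, possibly the set of \emph{all} priors, and evaluates an experiment by its worst case. I obtain three main results.

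First, the common prior is worth at most a factor of two. Any experiment can be garbled so that the buyer keeps half of its common-prior surplus whatever the seller believes. She draws a decoy from her own signal distribution and observes only the lower of the decoy and the true signal. The seller may be certain that the true signal is high, but he has no reason to be optimistic about the decoy. No constant above one half is possible.

Second, I solve the problem with unrestricted priors exactly. The buyer observes the minimum of an increasing transformation of her value and an independent equal-revenue cap. One differential equation determines the transformation and the price. That price would be optimal even for a seller who knew the value. The buyer never gets more than half of the realized gains from trade, and she gets exactly half whenever some values are excluded.

Third, efficiency survives every intermediate form of disagreement about priors. For any set of seller priors, any experiment can be replaced by one with the same guarantee under which a single price is always optimal and the buyer purchases whenever her expected value covers cost. The set need not be a ball, convex, or small.

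I also allow many goods and arbitrary selling mechanisms. The buyer again keeps half of her optimal surplus when the goods are exchangeable. For arbitrary priors and monotone valuations, a common-prior share $\sigma$ of the total surplus implies a guaranteed share of at least $\sigma^{3/2}/6$, whatever the number of goods.

\subsection{Related Literature}

The pricing game and the use of equal-revenue distributions come from \citet{RS}. The idea of evaluating the buyer's experiment against worst-case disagreement comes from \citet{Libgober}, the closest paper. His seller may misperceive the signal distribution in any direction, by a bounded amount. Mine may misperceive the value distribution by any amount, but understands the noise in the experiment. Neither set of theorems implies the other. Section~\ref{sec:discussion} compares the models, and Section~\ref{sec:more} allows both kinds of error.

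Heterogeneous priors with a commonly understood experiment are the framework of \citet{AC}, and \citet{Kosterina} takes the worst case over the receiver's prior. \citet{HuWeng} and \citet{DP} take the worst case over the receiver's other information. In those papers the receiver sees the signal. Here the seller does not, so his prior matters through his forecast of demand. \citet{ABMT} study segmentation that is robust to the seller's cost.

\citet{KZ} characterize payoffs when a designer controls the information of both parties. My buyer has no control over what the seller knows. \citet{IS} find that seller information is neutral for buyer surplus when recommendations can depend on the price and are tailored to that information. My experiment depends on neither. \citet{DR} solve common-prior buyer-optimal learning for exchangeable goods by reducing it to learning about the grand bundle, and \citet{CZ} extend that reduction in the seller's problem. I use it in Theorem~\ref{thm:goods}(a).

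\section{Model}

A seller with a known cost offers one good to a buyer. I measure values, signals and prices net of that cost. The buyer believes that her value $v$ has distribution $F$, with mean $\mu$ and compact support $V\subset\mathbb{R}$. Assume that $F$ is nondegenerate and that $\bar v=\max V>0$. Atoms and negative values are allowed. With zero cost, $v\geq0$.

The buyer publicly chooses an \emph{experiment}, which specifies a distribution of a signal $s\leq\bar v$ for each $v\in V$. Signals are labeled by her posterior mean, so $s=\E_F[v\mid s]$. She observes $s$ privately and buys at price $p$ if $s\geq p$. Her surplus at that price is
\[
C(p)=\E_F[(s-p)^+]=\int_p^{\bar v}\Prob_F[s\geq y]\,dy .
\]

A seller with prior $P\in\Delta(V)$ uses $P$ and the experiment to forecast demand. He charges $p^*(P)$, the lowest maximizer of $p\,\Prob_P[s\geq p]$ over $p\geq0$. The buyer knows only that $P$ belongs to a set $\PP$ containing $F$. The \emph{guarantee} of an experiment is
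\begin{equation}\label{eq:guarantee}
\inf_{P\in\PP}C(p^*(P))=C(r),\qquad\text{where } r=\sup_{P\in\PP}p^*(P).
\end{equation}
A positive guarantee implies $r\geq p^*(F)>0$. Let $U(\PP)$ be the supremum of the guarantee over experiments. Write $U_0=U(\{F\})$ for the Roesler--Szentes value and $U_\infty=U(\Delta(V))$ for the value with unrestricted priors. Then $U_\infty\leq U(\PP)\leq U_0$.

\subsection{Discussion}\label{sec:discussion}

Suppose that $\PP=\{P:D_{KL}(P\|F)\leq\eta\}$. By the data-processing inequality, every forecast the seller can make is admissible in the model of \citet{Libgober}. If the signal is a deterministic function of the value, the two sets of forecasts coincide, since reweighting signals is then a way of reweighting values. The models differ only in whether the parties agree about noise.

Such noise is essential. Against unrestricted priors a deterministic experiment guarantees zero, because the seller can be certain of any signal. With noise, two experiments that induce the same distribution of posterior means can have different guarantees. The usual reduction to mean-preserving contractions of $F$ is therefore unavailable.

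\section{Main Results and Proof Ideas}

To hold every seller to a price of at most $r$, the buyer needs $\Prob[s\geq p\mid v]\leq r/p$ for each value $v$, and not just on average. Even the highest value must often produce a low signal. The first result bounds the cost of this requirement.

\begin{theorem}[Half]\label{thm:half}
If an experiment gives the buyer surplus $U$ under a common prior, some garbling of it guarantees at least $U/2$ against all priors. Hence $U(\PP)\geq U_\infty\geq U_0/2$ for every $F$ and $\PP$. The infimum of $U_\infty/U_0$ over $F$ is exactly $1/2$.
\end{theorem}

To describe the optimum, rank values from the top. Write $v=v(Z)$, where $Z$ is uniform on $[0,1]$ under $F$ and $v(\cdot)$ is nonincreasing; ranks within an atom are drawn at random. Let
\[
L(z)=\int_0^z v(y)\,dy,\qquad J=\{z\in(0,1]:L(z)>0\},\qquad z_0=F(\{\bar v\}).
\]

\begin{definition}
A \emph{scale} is a continuous function $\phi:J\cup\{0\}\to(0,\bar v]$ that equals $\bar v$ on $[0,z_0]$ and, for $z>z_0$, is locally absolutely continuous and satisfies $v(z)<\phi(z)<L(z)/z$ and
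\begin{equation}\label{eq:ode}
\phi'(z)=-\frac{\phi(z)\,[\phi(z)-v(z)]}{L(z)-z\phi(z)}\quad\text{a.e.}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:scale}
A scale exists.
\end{lemma}

Fix a scale, and set
\[
z^*=\sup\Big\{z\in J:\int_0^z\frac{y\,v(y)}{\phi(y)}\,dy\geq0\Big\},\qquad r^*=\phi(z^*).
\]
The proof below shows that $z^*\in J$. If $v\geq0$, then $z^*=1$.

\begin{theorem}[Unrestricted priors]\label{thm:exact}
The optimal guarantee is $U_\infty=L(z^*)-r^*z^*$. It is attained as follows. Draw an independent cap $X$ with $\Prob[X\geq p]=r^*/p$ for $p\geq r^*$. If $Z\leq z^*$, the buyer observes
\[
s=\min\{\phi(Z),X\}.
\]
Otherwise she observes a single negative signal. The price $r^*$ is optimal under every prior. The buyer's surplus is at most the seller's profit $r^*z^*$ evaluated under $F$, with equality if $z^*<1$.
\end{theorem}

Conditional on the buyer's rank, demand is a truncated equal-revenue curve. The seller's prior affects only where he thinks it is truncated, and $r^*$ is optimal for every truncation point. Equation~\eqref{eq:ode} makes each signal equal the posterior mean. The scale overstates the value because the buyer must allow for the chance that she is seeing the cap.

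For example, if $v\in\{0,1\}$, then $\phi(z)=\mu/(z+\sqrt{z^2-\mu^2})$ for $z\geq\mu$, and
\begin{equation}\label{eq:binary}
r^*=\frac{\mu}{1+\sqrt{1-\mu^2}}.
\end{equation}
If $v$ is uniform on $[0,1]$, numerical integration gives $r^*\approx0.305$ and $U_\infty\approx0.195$, compared with $U_0\approx0.296$.

\begin{theorem}[Arbitrary sets of priors]\label{thm:any}
Suppose that an experiment has guarantee $U>0$ against $\PP$. There are a garbling with the same guarantee and a price $r'>0$ such that every signal is either negative or at least $r'$, and $r'$ is optimal under every $P\in\PP$. If $v\geq0$, trade occurs with probability one and $r'=\mu-U$.
\end{theorem}

Thus, when $v\geq0$, the quantity $\mu-U(\PP)$ is the infimum of the prices $r$ for which some experiment satisfies
\[
s\geq r,\qquad \E_F[v\mid s]=s,\qquad \Prob_P[s\geq p]\leq r/p\ \text{ for all }p>r\text{ and }P\in\PP .
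\]
For each $r$ these conditions are linear in the experiment.

\subsection{Proving Theorem \ref{thm:half}}

Take an experiment with common-prior price $r$ and surplus $U>0$, and let $\alpha=\Prob_F[s\geq r]$. Leave signals below $r$ unchanged. On the event $s\geq r$, write $s=Q(t)$, where the rank $t$ is conditionally uniform on $(0,1)$ under $F$ and $Q\geq r$ is nonincreasing. Optimality of $r$ gives $tQ(t)\leq r$. With $M=\int_0^1Q$, the surplus is $U=\alpha(M-r)$.

Draw an independent uniform rank $\tilde t$, the decoy, and show the buyer only $y=\max\{t,\tilde t\}$. Given $y$, with probability one half $t=y$, and otherwise $t$ is uniform on $(0,y)$. Her posterior mean is therefore
\[
m(y)=\frac12\Big(Q(y)+\frac1y\int_0^yQ\Big).
\]
Let $\hat r=(r+M)/2\geq r$. Then $m(y)\geq\hat r$ and $y\,m(y)\leq\hat r$.

A sale at a price $p>\hat r$ requires $s\geq r$ and $m(y)\geq p$, and hence $\tilde t\leq\hat r/p$. Under any prior $P$, that price earns at most $\hat r\,\Prob_P[s\geq r]$, which is what $\hat r$ earns. So $p^*(P)\leq\hat r$ for every $P$, and the guarantee is at least $\alpha(M-\hat r)=U/2$.

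For tightness, let $v\in\{0,1\}$ with $\mu=\pi(1+\log(1/\pi))$ and $\pi\in(0,1)$. The signal distribution with $\Prob[s\geq p]=\pi/p$ on $[\pi,1]$ has mean $\mu$, so it is feasible and $U_0\geq\mu-\pi$. Theorem~\ref{thm:exact} and \eqref{eq:binary} give $U_\infty\leq\mu/2$. Since $\pi/\mu\to0$ as $\pi\to0$, the ratio tends to $1/2$. \qed

\subsection{Proving Theorem \ref{thm:exact}}

\noindent\textbf{Step One: Maximize surplus along the scale.} Define
\[
K(z)=\frac{L(z)}{\phi(z)}-z,\qquad D(z)=L(z)-z\phi(z)=\phi(z)K(z).
\]
Both vanish on $[0,z_0]$ and are positive afterward. For $z>z_0$, equation~\eqref{eq:ode} reads $\phi'=(v-\phi)/K<0$. Differentiating $K$ and $D$ gives
\begin{equation}\label{eq:derivs}
K'=-\frac{z\phi'}{\phi},\qquad D'=\phi'\,(K-z).
\end{equation}
Hence $KK'=z(1-v/\phi)$, which also holds on $(0,z_0)$. Integrating,
\begin{equation}\label{eq:square}
z^2-K(z)^2=2\int_0^z\frac{y\,v(y)}{\phi(y)}\,dy .
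\end{equation}
The function $v$ starts positive and is nonincreasing. So $z^*>z_0$, and $K\leq z$ before $z^*$ while $K>z$ after it. By \eqref{eq:derivs}, $D$ is nondecreasing before $z^*$ and decreasing after it.

If $\mu>0$, then $J=(0,1]$ contains $z^*$. If $\mu\leq0$, then $D\leq L$ tends to zero at the right end of $J$, so $D$ must decrease somewhere, and again $z^*\in J$. In both cases $z^*$ maximizes $D$, and $D(z^*)=r^*K(z^*)\leq r^*z^*$. If $z^*<1$, the integral in \eqref{eq:square} is zero at $z^*$ and negative just after it. In that case $K(z^*)=z^*$ and $v<0$ on $(z^*,1]$.

The range of $\phi$ is $[\phi(1),\bar v]$ if $\mu>0$. It is $(0,\bar v]$ otherwise, since $\phi<L/z$. For $p$ in this range, let $z(p)\geq z_0$ solve $\phi(z)=p$. Changing variables in \eqref{eq:derivs} yields
\begin{equation}\label{eq:k}
k(p):=\frac{L(z(p))-p\,z(p)}{p}=\int_p^{\bar v}\frac{z(y)}{y}\,dy .
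\end{equation}

\medskip\noindent\textbf{Step Two: The experiment guarantees $D(z^*)$.} For $p\in[r^*,\bar v]$, the event $s\geq p$ is the event that $Z\leq z(p)$ and $X\geq p$. By \eqref{eq:k},
\[
\E_F\big[(v-p)\one\{s\geq p\}\big]=r^*k(p)=\int_p^{\bar v}\Prob_F[s\geq y]\,dy=\E_F\big[(s-p)\one\{s\geq p\}\big].
\]
Thus $\E_F[(v-s)\one\{s\geq p\}]=0$ for all $p\geq r^*$, so these signals are posterior means. The remaining signal, if there is one, has a negative posterior mean by Step One.

Under any prior $P$, a price $p\in[r^*,\bar v]$ earns $r^*\Prob_P[Z\leq z(p)]$. This is largest at $p=r^*$, and lower prices attract no further sales. So $r^*$ is always optimal, and the guarantee is $C(r^*)=r^*k(r^*)=D(z^*)$.

\medskip\noindent\textbf{Step Three: No experiment guarantees more.} Take any experiment with guarantee $C(r)>0$, with $r$ as in \eqref{eq:guarantee}. A seller who is certain of $v$ charges at most $r$, and so earns at most $r$. Hence, for $p\geq r$,
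\[
a_p(v):=\frac pr\,\Prob[s\geq p\mid v]\in[0,1].
\]
Let $\zeta(p)=\E_F[a_p(v)]$. Among functions $a$ with values in $[0,1]$ and mean $\zeta$, the largest value of $\E_F[v\,a(v)]$ is $L(\zeta)$. Since $C(p)=\E_F[(v-p)\one\{s\geq p\}]$, it follows that
\begin{equation}\label{eq:incl}
C(p)\leq\frac rp\big[L(\zeta(p))-p\,\zeta(p)\big],\qquad C'(p)=-\frac rp\,\zeta(p)\ \text{ a.e.}
\end{equation}

I claim that $C(p)\leq rk(p)$ for every $p\geq r$ in the range of $\phi$. For $p<\bar v$ we have $v(z(p))<p$, so $L(z)-pz$ is decreasing on $[z(p),1]$. If $C(p)>rk(p)$, then \eqref{eq:k} and \eqref{eq:incl} force $\zeta(p)<z(p)$. The absolutely continuous function $C-rk$ therefore has derivative $(r/p)(z(p)-\zeta(p))>0$ at almost every point where it is positive. Once positive it stays positive, yet it vanishes at $\bar v$. This proves the claim.

If $r$ is in the range of $\phi$, the claim gives $C(r)\leq rk(r)=D(z(r))\leq D(z^*)$. Otherwise $\mu>0$ and $r<p_1:=\phi(1)$. The claim at $p_1$, together with $\Prob_F[s\geq p]\leq r/p$, then gives
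\[
\mu\leq r+C(r)\leq r+r\log(p_1/r)+rK(1)<p_1+p_1K(1)=\mu,
\]
a contradiction. \qed

\subsection{Proving Theorem \ref{thm:any}}

Let $r$ be as in \eqref{eq:guarantee}. Some sellers may refrain from a price above $r$ only because they prefer to serve signals below $r$. The replacement must remove those low signals without tempting any such seller. It does so by mixing them into the higher signals. For $p>r$, define
\[
g_p(s)=\frac{r-s}{p-s}\ \text{ if }0\leq s<r,\qquad g_p(s)=0\ \text{ otherwise.}
\]
The next lemma shows that it is safe, under all priors in $\PP$ at once, to promote a low signal $s$ to $p$ or above with probability $g_p(s)$.

\begin{lemma}\label{lem:promote}
For every $P\in\PP$ and $p>r$,
\[
\Prob_P[s\geq p]+\E_P[g_p(s)]\leq\frac rp\,\Prob_P[s\geq0].
\]
\end{lemma}

Leave negative signals unchanged. Let $G$ be the distribution of $s$ under $F$ conditional on $s\geq0$, and set
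\[
u=\E_G[(s-r)^+]>0,\qquad r'=\E_G[\min\{s,r\}]=\E_G[s]-u,\qquad b(p)=r-p\,\E_G[g_p(s)].
\]
For $0\leq s<r$, the product $p\,g_p(s)$ is nonincreasing in $p$ and lies in $[r-s,r]$. So $b$ is nondecreasing and $0<r\,\Prob_G[s\geq r]\leq b(p)\leq r'$. Lemma~\ref{lem:promote} with $P=F$ also gives $b(p)\geq p\,\Prob_G[s\geq p]$.

\medskip\noindent\textbf{Step One: Promote the low signals.} Give a signal $s>r$ the label $s$. Give a signal $s\in[0,r]$ a random label $y>r$ according to the measure
\[
\frac{y\,g_y(s)}{b(y)}\,G(dy),
\]
and the label $r$ with the remaining probability. For $p>r$, the mass this measure puts on $y\geq p$ is at most
\begin{equation}\label{eq:tail}
\frac{p\,g_p(s)}{b(p)}\,G([p,\bar v])\leq g_p(s)\leq1 .
\end{equation}
Letting $p\downarrow r$ shows that the garbling is well defined.

\medskip\noindent\textbf{Step Two: Compute the posteriors.} On $y>r$, the distribution of the label has density with respect to $G$ equal to
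\[
1+\frac{y\,\E_G[g_y(s)]}{b(y)}=\frac r{b(y)}.
\]
The same distribution weighted by $s$ has density
\[
y+\frac{y\,\E_G[s\,g_y(s)]}{b(y)}=\frac y{b(y)}\Big(r-\E_G[(y-s)g_y(s)]\Big)=\frac{y\,r'}{b(y)}.
\]
The posterior mean at label $y>r$ is the ratio, $yr'/r$. At price $r'$, these labels generate surplus
\[
u_1=\int_{y>r}(y-r)\,\frac{r'}{b(y)}\,G(dy)\geq u .
\]

Now, independently with probability $1-u/u_1$, reset the label to $r$. Posteriors at higher labels are unchanged, and those labels now contribute exactly $u$ to $\E_G[s-r']$. But $\E_G[s-r']=u$, so the label $r$ contributes zero and its posterior mean is $r'$. The new signal is thus $r'/r$ times the label.

\medskip\noindent\textbf{Step Three: Check the seller's incentives.} By \eqref{eq:tail} and Lemma~\ref{lem:promote}, under any $P\in\PP$ the label is at least $p>r$ with probability at most $(r/p)\Prob_P[s\geq0]$. The price $pr'/r$ therefore earns at most $r'\Prob_P[s\geq0]$. The price $r'$ earns exactly this, and lower prices attract no further sales. Hence $r'$ is optimal for every $P\in\PP$, and $p^*(F)=r'$. The guarantee is $\Prob_F[s\geq0]\,u=U$. \qed

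\section{Additional Discussion and Results}\label{sec:more}

I first consider many goods. A seller with no costs has a finite set $N$ of goods and may offer any menu of priced lotteries over bundles, which the buyer may decline. The buyer's value is a bounded random vector $v=(v_B)_{B\subseteq N}$ with $v_\emptyset=0$ and $0\leq v_B\leq w:=v_N$. Let $\mu=\E_F[w]>0$. Experiments may reveal anything about $v$, and the seller breaks ties in the buyer's favor. As before, $U_0$ is the buyer's optimal surplus with a common prior, and $U_\infty$ is her optimal guarantee against all priors.

\begin{theorem}[Many goods]\label{thm:goods}\leavevmode
\begin{enumerate}
\item[(a)] If there are constants $\beta_B$ with $\E_F[v_B\mid w]=\beta_Bw$ for all $B$, then $U_\infty\geq U_0/2$.
\item[(b)] For every $F$, $\ U_\infty/\mu\geq\frac16\,(U_0/\mu)^{3/2}$.
\end{enumerate}
Each bound is achieved by an experiment under which, for every prior, it is optimal to sell the grand bundle with probability one at the same price.
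\end{theorem}

Additive exchangeable values satisfy the condition in (a), with $\beta_B=|B|/|N|$. Part (b) uses a signal with two realizations and does not require solving the common-prior problem. I do not know whether its exponent can be lowered to one.

Next, the results apply to a seller who is better informed, and not just differently minded. Suppose that he privately observes data about $v$, but not the noise in the experiment. Under the experiment of Theorem~\ref{thm:exact}, $r^*$ is optimal at each of his posteriors. It is therefore an equilibrium for him to post $r^*$ regardless of his data, and for the buyer to infer nothing from prices. In this equilibrium the data are worthless to him, and the buyer obtains at least $U_0/2$ without knowing what data he has.

Lastly, the single-good results for $v\geq0$ do not hinge on favorable tiebreaking or on exact agreement about the noise. A small amount of the disagreement studied by \citet{Libgober} can be added to any disagreement about priors. Let $H_P$ denote the signal distribution under $P$.

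\begin{proposition}
Suppose that $V\subseteq[0,1]$ and that some experiment has guarantee $U>0$ against $\PP$. For each $\varepsilon\in(0,1)$ there are an experiment and a price giving the buyer at least $U-\varepsilon\mu$, such that this price is the seller's unique best response to every signal distribution $H$ with $D_{KL}(H\|H_P)<2\varepsilon^4\mu^2$ for some $P\in\PP$.
\end{proposition}

\section{Detailed Proofs}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
Let $e(z)=zv(z)/L(z)$ on $J$. This function is bounded on $(0,z_1]$ for each $z_1\in J$, and tends to $1$ as $z\to0$. The difference $L(z)-zv(z)$ is nondecreasing, and is positive for $z>z_0$. So $1-e$ is positive and locally bounded away from zero for $z>z_0$. Consider
\[
Y'=z(1-e)-e\sqrt{2Y^+},\qquad Y(z_0)=0 .
\]
The right side is measurable in $z$, continuous in $Y$, and of at most linear growth. Carath\'eodory's existence theorem gives a solution for all $z\geq z_0$ in $J$.

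Since $Y'>0$ almost everywhere that $Y\leq0$, we have $Y\geq0$. If $Y(z_1)=0$ for some $z_1>z_0$, then $Y'>0$ almost everywhere just to the left of $z_1$, which would make $Y$ negative there. So $Y>0$ for $z>z_0$.

For $z>z_0$, put $K=\sqrt{2Y}$ and $\phi=L/(z+K)$. Then $0<\phi<L/z$, and
\[
KK'=z-e\,(z+K)=z(1-v/\phi).
\]
Differentiating $\phi\,(z+K)=L$ gives $\phi'(z+K)=v-\phi-\phi K'=(v-\phi)(z+K)/K$. Thus $\phi'=(v-\phi)/K$, which is \eqref{eq:ode}.

Next, $\phi(z)\to\bar v$ as $z\downarrow z_0$. If $z_0>0$, this follows from $K\to0$. If $z_0=0$, then $e>0$ near zero, so $Y(z)\leq\int_0^zy(1-e(y))\,dy=o(z^2)$ and $K=o(z)$. Setting $\phi=\bar v$ on $[0,z_0]$ therefore makes $\phi$ continuous.

Finally, fix $z_1>z_0$ in $J$ and let $a=v(z_1)<\bar v$. The function $\phi-a$ is positive near $z_0$, and $(\phi-a)'\geq-(\phi-a)/K$ almost everywhere on $(z_0,z_1]$. Gr\"onwall's inequality gives $\phi(z_1)>v(z_1)$.
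\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:promote}]
Let $x=p^*(P)\in[0,r]$ and $\lambda=\frac{p-r}{p(p-x)}>0$. For every $s\geq0$,
\[
\one\{s\geq p\}+g_p(s)\leq\frac rp+\lambda\big(p\,\one\{s\geq p\}-x\,\one\{s\geq x\}\big).
\]
Indeed, the right side equals $r/p=g_p(0)$ for $s<x$, equals $(r-x)/(p-x)=g_p(x)$ for $x\leq s<p$, and equals $1$ for $s\geq p$; and $g_p$ is nonincreasing on $s\geq0$ and vanishes for $s\geq r$. Integrate over $\{s\geq0\}$ under $P$. The term multiplying $\lambda$ becomes the profit at $p$ minus the profit at $x$, which is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:goods}]
If $U_0=0$, the uninformative experiment suffices. So assume $U_0>0$, which implies that $w$ is nondegenerate.

(a) I first show that $U_0$ is at most the common-prior value of a single good worth $w$. Take any experiment, let $G$ be the distribution of the posterior mean of $w$, and let $\pi=\max_pp\,G([p,\infty))$. The seller can earn $\pi$ by bundling, so the buyer gets at most $\mu-\pi$. Following \citet{RS}, truncate the distribution with tail $\min\{1,\pi/p\}$ at the point where its mean is $\mu$. This is possible because $\pi\leq\mu$ and this tail lies above that of $G$. The truncated tail crosses that of $G$ once, from above, so the truncated distribution is a mean-preserving contraction of $G$. It is therefore feasible for the single good, where it gives the buyer $\mu-\pi$.

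Now apply the experiment of Theorem~\ref{thm:exact} to $w$. By Theorem~\ref{thm:half} and the previous paragraph, $\mu-r^*\geq U_0/2$. At signal $s$, a lottery $x$ over bundles is worth $(\sum_Bx_B\beta_B)\,s$. This coefficient lies in $[0,1]$ and equals $1$ for the grand bundle. Any menu is thus equivalent to a mechanism for selling one good to one buyer, and among those a posted price is optimal for every distribution of $s$ \citep{Myerson,RZ}. Hence offering the grand bundle at $r^*$ is optimal under every prior.

(b) Let $\sigma=U_0/\mu\leq1$, $\varepsilon=\sigma/2$ and $\delta=\sqrt\varepsilon$. Let $A$ be the event, of probability $\varepsilon$ under $F$, that $w$ is in its bottom $\varepsilon$-quantile, with ties broken at random. Put $\Gamma=\E_F[(\mu-w)\one_A]$.

On every event of probability at least $\varepsilon$, the conditional mean of $w$ is at least $\E_F[w\mid A]=\mu-\Gamma/\varepsilon$. So under any experiment, this price for the grand bundle is accepted with probability at least $1-\varepsilon$. It follows that $2\varepsilon\mu=U_0\leq\mu-(1-\varepsilon)(\mu-\Gamma/\varepsilon)$, or
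\begin{equation}\label{eq:Gamma}
\Gamma\geq\frac{\varepsilon^2\mu}{1-\varepsilon}.
\end{equation}

Consider the experiment that always reports ``low'' on $A$, and off $A$ reports ``low'' with probability $\delta$ and ``high'' otherwise. Under $F$, the low signal has probability $q=\varepsilon+\delta(1-\varepsilon)=\delta(1+\delta-\delta^2)$. The posterior value vectors are $m^H=\E_F[v\mid A^c]$ and
\[
m^L=\gamma\,m^H+(1-\gamma)\,\E_F[v\mid A],\qquad\gamma=\frac{1-\delta^2}{1+\delta-\delta^2}\geq1-\delta .
\]
Any seller assigns the high signal a probability $h\leq1-\delta\leq\gamma$. So $m^L-h\,m^H$ is a nonnegative combination of expected value vectors, and its largest coordinate is that of $N$.

Suppose that a menu leads the two signals to choose lotteries $x^L$ and $x^H$. Participation bounds the low payment by $m^L\cdot x^L$. Incentive compatibility bounds the high payment by the low payment plus $m^H\cdot(x^H-x^L)$. Expected profit is therefore at most
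\[
(m^L-h\,m^H)\cdot x^L+h\,m^H\cdot x^H\leq m^L_N .
\]
Offering the grand bundle at price $m^L_N$ attains this bound, because $m^H_N\geq m^L_N$. By \eqref{eq:Gamma}, the buyer gets
\[
\mu-m^L_N=\frac{(1-\delta)\Gamma}{q}\geq\frac{\delta^3\mu}{1+2\delta-\delta^3}\geq\frac{\sigma^{3/2}\mu}{3+2\sqrt2}\geq\frac{\sigma^{3/2}\mu}{6}.
\]
The second inequality holds because $1+2\delta-\delta^3$ is increasing for $0\leq\delta\leq1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of the Proposition]
By Theorem~\ref{thm:any}, there is an experiment with $s\geq r=\mu-U$ and $\Prob_P[s\geq p]\leq r/p$ for all $P\in\PP$ and $p>r$. (Negative signals have probability zero under $F$ and can be relabeled $r$.) With probability $\varepsilon$, replace $s$ by an independent draw from its distribution under $F$, and call the result $y$. Since $F\in\PP$, the same tail bounds hold for $y$, and $\E_F[v\mid y]=(1-\varepsilon)y+\varepsilon\mu$.

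Pool all $y<r/(1-\varepsilon)$ into one signal. It has probability at least $\varepsilon$, and its posterior mean $\hat r$ satisfies
\[
(1-\varepsilon)r+\varepsilon\mu\leq\hat r<r+\varepsilon\mu .
\]
The price $\hat r$ is always accepted and leaves the buyer at least $U-\varepsilon\mu$. Under any $P\in\PP$, a higher price earns at most
\[
\sup_{y\geq r/(1-\varepsilon)}\big[(1-\varepsilon)y+\varepsilon\mu\big]\frac ry=(1-\varepsilon)r+\varepsilon(1-\varepsilon)\mu\leq\hat r-\varepsilon^2\mu .
\]
Now let $D_{KL}(H\|H_P)<2\varepsilon^4\mu^2$. By absolute continuity, $\hat r$ still sells with probability one under $H$. By Pinsker's inequality, the probability of sale at any price changes by less than $\varepsilon^2\mu$. Prices above $1$ never sell, so $\hat r$ is the unique best response.
\end{proof}

\end{document}
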